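\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}

\title{Diffeomorphisms of quantum fields by a single cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreimer and Yeats proved that a free scalar field stays free under a field diffeomorphism, at tree level and, with kinematic renormalization, at every loop order. We derive both statements from one inclusion--exclusion over the edges of a Feynman graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the results}
Substituting a formal diffeomorphism
\[
F(\phi)=\sum_{j\geq 0}a_j\phi^{j+1}=\sum_{k\geq 1}\alpha_k\frac{\phi^k}{k!},
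\qquad a_0=1,\quad \alpha_k=k!\,a_{k-1},
\]
into the Lagrangian of a free scalar field of mass $m\geq 0$ gives
\[
L_F(\phi)=\frac12\,\partial_\mu F(\phi)\,\partial^\mu F(\phi)-\frac{m^2}{2}F(\phi)^2 .
\]
This theory has vertices of every valence. The problem is to see from its Feynman graphs, without a path integral, that it does not scatter.

Kreimer and Yeats \cite[Theorems 3.5, 3.7 and 4.7]{KY} showed the following. The tree sums with one off-shell leg are explicit polynomials in the $a_j$. All on-shell tree amplitudes vanish. In a kinematic renormalization scheme, all connected loop amplitudes with at most one off-shell leg vanish as well. We reprove these statements as Theorems~\ref{thm:bn}, \ref{thm:tree} and~\ref{thm:loop}. The last of them also shows that the condition needed on the scheme is exactly that tadpoles vanish.

The idea is to write each vertex as a sum over the ways of splitting its half-edges into two blocks. A term in which both blocks have at least two elements cancels against the graph in which the vertex has been pulled apart. In the terms that are left, each vertex points along one of its half-edges and cancels the propagator there. Following these pointers, we either run around a cycle without propagators, which integrates to zero, or leave the graph through a leg, which must then be off-shell.

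Section~\ref{sec:marked} carries this out for all loop orders at once. There is no recurrence to solve, no induction on legs or loops, and no cutting or gluing of amplitudes. The theorems are read off in Sections~\ref{sec:tree} and~\ref{sec:loop}. Section~\ref{sec:int} applies the same cancellation to the trees of an interacting theory.

\subsection{Set-up and previous work}\label{sec:setup}
The question in this form is due to Kreimer and Velenich \cite{KV}. The proof in \cite{KY} solves a recurrence for the tree sums by Bell polynomial identities and then glues trees into loop graphs. Mahmoud and Yeats \cite{MY} shortened the tree part by turning the recurrence into two differential equations. They, and independently Balduf \cite{B1}, identified the generating series of the tree sums as $F^{-1}$. Both papers reach loops through the tree-level theorem.

The closest precedent for our proof is the introduction of Balduf's paper \cite{B2}. It records the vertex rule in the form \eqref{eq:vertex} below and observes, for trees, that its terms cancel against pairs of joined vertices. When tadpoles vanish, Theorem~\ref{thm:rooted} is a form of his ``connected perspective''. We take from \cite{KY} the marking of half-edges and the reduction of loop graphs to self-loops.

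The invariance of the $S$-matrix under a change of field is much older \cite{KOS}. At tree level it can be deduced from the relation between trees and classical solutions \cite{BB}; see \cite{CLS} for a recent treatment. Cancelling propagators against vertices, with closed cycles of cancelled propagators accounting for the Jacobian, goes back to 't~Hooft and Veltman \cite{tHV}. Such trees and cycles are derived by an operator calculus in \cite{CGV}, and an infinitesimal diagrammatic argument is given in \cite{JF}. Our contribution is to make the local cancellation into one exact identity for graphs of any loop number, symmetry factors included, which needs no tree-level input.

\medskip
We now fix the Feynman rules. A \emph{graph} is a finite set of half-edges grouped into vertices $v$ of valence $|v|\geq 3$, with some half-edges paired into edges. The unpaired ones are the \emph{legs}, labelled $1,\dots,n$. Graphs are connected, isomorphisms are bijections of half-edges that respect this structure and the labels, and sums over graphs run over isomorphism classes.

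For a set $P$ of half-edges at a vertex, let $p_P$ be the total momentum entering through $P$, and put $x_P=p_P^2-m^2$. We write $x_e$ and $x_j$ for this quantity on an edge $e$ and on a leg $j$. The leg is \emph{on-shell} if $x_j=0$. As in \cite{KY}, the external momenta are otherwise in general position. Expand
\[
L_F=\frac12\sum_{r,s\geq 1}\frac{\alpha_r\alpha_s}{r!\,s!}
\left(\partial_\mu(\phi^r)\,\partial^\mu(\phi^s)-m^2\phi^r\phi^s\right).
\]
The term $r=s=1$ gives the propagator $i/x_e$. At a vertex, there are $r!\,s!$ ways to assign a given set $P$ of $r$ half-edges to $\phi^r$ and its complement $Q$ to $\phi^s$. Each gives $-p_P\cdot p_Q-m^2=x_P=x_Q$. So the vertex rule is
\begin{equation}\label{eq:vertex}
i\sum_{\{P,Q\}}\alpha_{|P|}\,\alpha_{|Q|}\,x_P ,
\end{equation}
summed over the \emph{splits} of the vertex, that is, the unordered partitions of its half-edges into two nonempty blocks. This is the sum of the kinematic and massive vertices of \cite{KY}, as one sees from $\sum_{|P|=r}p_P^2=\binom{|v|-2}{r-1}\sum_{h\in v}p_h^2$.

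The amplitude with $n\geq 1$ legs and $l$ loops is the finite sum
\[
A_n^{(l)}=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\int\prod_{v}(\text{rule \eqref{eq:vertex} at }v)\prod_{e}\frac{i}{x_e}
\]
over graphs with $n$ legs and $l$ loops. We leave out the graphs that are undefined because some $x_e$ vanishes identically. These have a self-energy insertion on an on-shell leg or, for $m=0$, a bridge carrying no momentum. Corollary~\ref{cor:limit} shows that restoring them by a limit changes nothing in a kinematic scheme.

To integrate, choose a spanning tree. The momenta $k_1,\dots,k_l$ of the edges outside it are the loop momenta, and each flows around the cycle that its edge closes with the tree. We use three standard properties of dimensional regularization \cite[Chapter 4]{Col}.
\begin{itemize}
\item[(I1)] The integral is linear and does not depend on the spanning tree.
\item[(I2)] It vanishes if the integrand is independent of some $k_j$, since $\int d^Dk\,1=0$.
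\item[(I3)] If $k_j$ occurs only in a factor $i/(k_j^2-m^2)$, then integrating over $k_j$ replaces this factor by a constant $T$, the \emph{tadpole}.
\end{itemize}
Following \cite{KY}, we renormalize the integrals that remain after propagators have been cancelled, and $T$ then denotes the renormalized tadpole. A kinematic scheme subtracts at reference values of the external momenta. The tadpole does not depend on these, so such a scheme has $T=0$ \cite{BK}. This is all that we, or the proof of \cite[Theorem 4.7]{KY}, use about kinematic schemes.

\section{Marked graphs}\label{sec:marked}

\begin{definition}
A \emph{split graph} $G$ is a graph with a chosen split $\{P,Q\}$ at each vertex, such that no $x_P$ and no $x_e$ vanishes identically. Its \emph{weight} is
\[
w(G)=\int\prod_v i\,\alpha_{|P|}\alpha_{|Q|}\,x_P\prod_e\frac{i}{x_e}.
\]
A split with a one-element block $\{h\}$ is a \emph{mark} on $h$. It contributes $i\alpha_{|v|-1}x_h$, and $h$ is unique because $|v|\geq 3$. A \emph{marked graph} is a split graph all of whose splits are marks. An edge is \emph{doubly marked} if both of its half-edges are marked.
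\end{definition}

Note that an on-shell leg is never marked. Isomorphisms of split graphs are required to preserve the splits. All graphs below have $n$ legs and $l$ loops.

\begin{prop}\label{prop:cancel}
We have $A_n^{(l)}=\sum_H w(H)/|\Aut H|$, summed over the marked graphs $H$ with no doubly marked edge.
\end{prop}

\begin{proof}
By the orbit--stabilizer theorem, summing over the decorations $d$ of a graph $\Gamma$ with the factor $1/|\Aut\Gamma|$ is the same as summing over isomorphism classes of pairs $(\Gamma,d)$ with the factor $1/|\Aut(\Gamma,d)|$. Multiplying out the vertex rules therefore gives $A_n^{(l)}=\sum_G w(G)/|\Aut G|$, summed over split graphs.

Suppose that a split $\{P,Q\}$ of $G$ is not a mark. Pull its vertex apart into vertices $P\cup\{h\}$ and $Q\cup\{h'\}$, joined by a new edge $e=\{h,h'\}$, and mark $h$ and $h'$. Both new vertices have valence at least $3$, the old edges keep their momenta, and $x_e=x_P$. The weight changes sign, because
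\begin{equation}\label{eq:sign}
\bigl(i\alpha_{|P|}x_e\bigr)\,\frac{i}{x_e}\,\bigl(i\alpha_{|Q|}x_e\bigr)=-\,i\,\alpha_{|P|}\alpha_{|Q|}\,x_P .
\end{equation}
Doing this at every such vertex turns $G$ into a marked graph $H$ together with a subset $S$ of the set $D(H)$ of its doubly marked edges. We have $w(G)=(-1)^{|S|}w(H)$, using a spanning tree of $H$ that contains $S$.

Conversely, let $H$ be any marked graph. Each vertex has only one mark, so the edges of $D(H)$ are pairwise disjoint and none is a self-loop. Any subset $S\subseteq D(H)$ can thus be contracted, with the two ends of each contracted edge recorded as a split. The two constructions are mutually inverse, preserve $n$ and $l$, and identify $\Aut G$ with $\Aut(H,S)$. By orbit--stabilizer again,
\[
A_n^{(l)}=\sum_{(H,S)}\frac{(-1)^{|S|}\,w(H)}{|\Aut(H,S)|}
=\sum_H\frac{w(H)}{|\Aut H|}\sum_{S\subseteq D(H)}(-1)^{|S|}.
\]
The inner sum is $1$ if $D(H)$ is empty and $0$ otherwise.
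\end{proof}

We can walk in a marked graph by leaving each vertex through its marked half-edge. Call the graph \emph{rooted} if the walk from every vertex ends at a leg. A rooted graph has no doubly marked edge. Its marked edges form a spanning forest with one tree for each marked leg, namely the union of the walks ending at that leg.

\begin{thm}\label{thm:rooted}
For any choice of on-shell and off-shell legs,
\begin{equation}\label{eq:rooted}
A_n^{(l)}=\sum_{H\text{ rooted}}\frac{1}{|\Aut H|}
\prod_{\text{marked legs }j}(-ix_j)\;\prod_v\bigl(-\alpha_{|v|-1}\bigr)
\int\prod_{\text{unmarked edges }e}\frac{i}{x_e}.
\end{equation}
\end{thm}

\begin{proof}
Let $H$ have no doubly marked edge. A vertex marked on an edge $e$ cancels the propagator of $e$, leaving $(i\alpha_{|v|-1}x_e)(i/x_e)=-\alpha_{|v|-1}$. A vertex marked on a leg $j$ contributes $(-ix_j)(-\alpha_{|v|-1})$. Hence $w(H)/|\Aut H|$ is the summand in \eqref{eq:rooted}.

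If $H$ is not rooted, some walk goes on forever. It cannot turn back along an edge, so it runs around a cycle $C$ of marked edges, possibly of length $1$ or $2$. Choose a spanning tree containing all edges of $C$ but one. The loop momentum of the remaining edge flows only through $C$, where no propagator is left. So $w(H)=0$ by (I2).
\end{proof}

For example, take $n=4$ and $l=0$, with only leg $4$ off-shell. The three splits of the $4$-valent vertex into two pairs cancel against the three trees with a doubly marked edge. What remains is the $4$-valent vertex and the three trees, each with all marks pointing to leg $4$. Thus $A_4^{(0)}=-ix_4(-\alpha_3+3\alpha_2^2)=-ix_4(-6a_2+12a_1^2)$.

\section{Tree-level amplitudes}\label{sec:tree}

Let $b_1=1$. For $n\geq 2$ let $b_n=(i/x_{n+1})A_{n+1}^{(0)}$, where legs $1,\dots,n$ are on-shell and leg $n+1$ is off-shell. These are the tree sums of \cite{KY}. The Bell polynomials, needed only to state the answer, are defined by
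\[
\frac1{k!}\Bigl(\sum_{j\geq1}y_j\frac{u^j}{j!}\Bigr)^k=\sum_{n\geq k}B_{n,k}(y_1,y_2,\dots)\frac{u^n}{n!}.
\]

\begin{thm}\label{thm:bn}
The $b_n$ are independent of the mass and the momenta. They satisfy $\sum_{n\geq1}b_nt^n/n!=F^{-1}(t)$ and
\[
b_{n+1}=\sum_{k=0}^n\frac{(n+k)!}{n!}\,B_{n,k}(-1!\,a_1,-2!\,a_2,-3!\,a_3,\dots).
\]
\end{thm}

\begin{proof}
A tree has no nontrivial automorphism. It has exactly one rooted marking, in which all marks point to leg $n+1$, and this leaves no edge unmarked. By \eqref{eq:rooted}, $b_n$ is the sum of $\prod_v(-\alpha_{|v|-1})$ over all trees with $n+1$ legs. Removing the vertex at leg $n+1$ leaves an unordered set of $k\geq2$ smaller trees or single legs, which partition the labels $1,\dots,n$. So $b(t)=\sum_n b_nt^n/n!$ satisfies
\[
b(t)=t-\sum_{k\geq2}\alpha_k\frac{b(t)^k}{k!},\qquad\text{that is,}\qquad F(b(t))=t.
\]
The Lagrange inversion formula \cite[Theorem A.2]{FS} states that $(n+1)[t^{n+1}]F^{-1}(t)=[u^n](u/F(u))^{n+1}$. With $Y=-\sum_{j\geq1}a_ju^j$ it gives
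\[
b_{n+1}=n!\,[u^n](1-Y)^{-n-1}=\sum_{k\geq0}\frac{(n+k)!}{n!}\;n!\,[u^n]\frac{Y^k}{k!},
\]
which is the stated sum.
\end{proof}

\begin{thm}\label{thm:tree}
For every $n\geq3$ the on-shell tree amplitude $A_n^{(0)}$ is zero.
\end{thm}

\begin{proof}
A rooted graph has a marked leg, and a marked leg is off-shell. So the sum \eqref{eq:rooted} is empty.
\end{proof}

\section{All loop order results}\label{sec:loop}

\subsection{At most one leg off-shell}

\begin{thm}\label{thm:loop}
Let $n,l\geq1$.
\begin{enumerate}
\item If all legs are on-shell, then $A_n^{(l)}=0$, whatever the value of $T$.
\item If only leg $j$ is off-shell, then $A_n^{(l)}=-ix_j\,c_{n,l}\,T^l$, where $c_{n,l}$ is a nonzero polynomial in $a_1,a_2,\dots$ with rational coefficients.
\end{enumerate}
In particular, in a kinematic scheme every connected loop amplitude with at most one off-shell leg vanishes. Conversely, the amplitudes in (2) vanish for all $F$ only if $T=0$.
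\end{thm}

\begin{proof}
In case (1) the sum \eqref{eq:rooted} is again empty. In case (2) the marked edges of a rooted graph form a spanning tree. The $l$ unmarked edges then carry the loop momenta $k_1,\dots,k_l$, so the integral in \eqref{eq:rooted} is $T^l$ by (I3). This gives the formula, with $c_{n,l}=\sum_H|\Aut H|^{-1}\prod_v(-\alpha_{|v|-1})$.

Since $\sum_v(|v|-2)=n+2l-2$, the variable $\alpha_{n+2l-1}$ occurs only for the graph with one vertex and $l$ self-loops. Its coefficient is $-1/(2^l\,l!)$, so $c_{n,l}\neq0$.
\end{proof}

\subsection{Self-energies}
Two points remain. For $n=2$, momentum conservation does not allow exactly one leg to be off-shell. Also, we left out self-energy insertions on on-shell legs. Both are settled by \eqref{eq:rooted} with all legs off-shell.

Contract the marked edges of a rooted graph $H$. The resulting graph $\overline H$ has $l$ loops and one vertex for each marked leg, and the integral in \eqref{eq:rooted} is the product of its propagators, integrated. A self-loop of $\overline H$ gives a factor $T$. So in a kinematic scheme only those $\overline H$ without self-loops contribute, and for $l\geq1$ these have at least two vertices. For $n=2$ this gives \cite[Lemma 4.8]{KY} at once.

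\begin{cor}
In a kinematic scheme and for $l\geq1$, the off-shell amplitude $A_2^{(l)}$ is a constant multiple of $x_1^2$ times the integral of the banana graph with $l+1$ edges.
\end{cor}

\begin{cor}\label{cor:limit}
In a kinematic scheme and for $l\geq1$, compute $A_n^{(l)}$ by \eqref{eq:rooted} with all legs off-shell and $m>0$, so that no graph is left out. Then put all legs but at most one on-shell in the integrands, also letting $m\to0$ if desired. The result is zero.
\end{cor}

\begin{proof}
Each contributing $\overline H$ has at least two marked legs, so one of its factors $x_j$ becomes zero. It remains to see that no $x_e$ in $\overline H$ becomes identically zero. Such an edge would be a bridge with at most one leg on one of its sides. Every vertex of $\overline H$ has a leg, so that side would be a single vertex with a single leg. Having no self-loop, this vertex would have valence $2$. But contracting a tree of vertices of valence at least $3$ gives a vertex of valence at least $3$.
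\end{proof}

\section{Diffeomorphisms of an interacting theory}\label{sec:int}

Now start from a theory with the interaction $-\sum_{s\geq3}\lambda_s\phi^s/s!$. The substitution $\phi\mapsto F(\phi)$ produces the vertices \eqref{eq:vertex} and a second kind, which we call $\lambda$-vertices. By the count that led to \eqref{eq:vertex}, their rule is
\[
-i\sum_{\pi}\lambda_{|\pi|}\prod_{P\in\pi}\alpha_{|P|},
\]
where $\pi$ runs over the partitions of the half-edges into at least three blocks.

\begin{thm}
The on-shell tree amplitudes of the transformed theory equal those of the original theory.
\end{thm}

\begin{proof}
Follow the proof of Proposition~\ref{prop:cancel}, choosing also a partition at each $\lambda$-vertex. Pull each block $P$ with $|P|\geq2$ off to a new vertex $P\cup\{h\}$, marked at $h$. The new edge $e$ through $h$ ends in a one-element block of the $\lambda$-vertex. There are at least two legs on each side of $e$, so $x_e\neq0$. The factor $\alpha_{|P|}$ becomes $(i\alpha_{|P|}x_e)(i/x_e)=-\alpha_{|P|}$, so the weight again changes sign.

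We arrive at pairs $(H,S)$ in which every $\lambda$-vertex of $H$ has only one-element blocks and every other vertex is marked. Now $D(H)$ consists of the doubly marked edges and the marked edges ending at a $\lambda$-vertex. Each marked vertex meets at most one of these edges, so every $S\subseteq D(H)$ can be contracted, and this inverts the construction. As before, only the $H$ with $D(H)$ empty survive.

In such an $H$, a walk from a marked vertex can neither turn back, nor enter a $\lambda$-vertex, nor end at a leg. This is impossible in a finite tree. So $H$ has only $\lambda$-vertices, each with the factor $-i\lambda_{|v|}$, and these are the trees of the original theory.
\end{proof}

For a quartic interaction, the part linear in the coupling is the statement about tree sums in \cite[Theorem 5.1]{KY}. We do not treat loops in an interacting theory, where the residue of the propagator changes as well; see \cite{CGV}.

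\section{Conclusion}
\begin{itemize}
\item[1.] The sign in \eqref{eq:sign} accounts for all cancellations between graphs of the transformed free theory, at every loop order.
\item[2.] What survives is a forest of cancelled propagators rooted at the off-shell legs. With no off-shell leg nothing survives. With one, the trees give the coefficients of $F^{-1}$ and each loop gives a tadpole.
\item[3.] The renormalization scheme enters these amplitudes only through the number $T$, which is zero in kinematic schemes.
\end{itemize}

\end{document}
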